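\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\id}{{\rm id}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\ke}{\mathcal{E}}
\newcommand{\kf}{\mathcal{F}}
\newcommand{\kend}{\mathcal{E}nd}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title[Symplectic automorphisms and invariant bundles]{Symplectic automorphisms of K3 surfaces and invariant stable bundles}
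\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, uniform in the order, of the theorem of Voisin and Huybrechts that
a symplectic automorphism of finite order of a projective K3 surface $X$ is the identity on $\CH^2(X)$.
It is obtained by deforming a direct sum of line bundles.
\end{abstract}
\maketitle

The conjectures of Bloch and Beilinson predict that an automorphism of a K3 surface which
preserves the holomorphic two-form also preserves the class of every zero-cycle.
For involutions this is due to Voisin \cite{Voi}, and Huybrechts \cite{HuyOrd} completed the case
of finite order. The purpose of this note is a simpler proof of their result.

\begin{theorem}\label{thm:main}
A symplectic automorphism $f$ of finite order of a complex projective K3 surface $X$
induces the identity on $\CH^2(X)$.
\end{theorem}

The original proof consists of two unrelated arguments. For order two, Voisin uses Prym varieties
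to show that the anti-invariant part of $\CH^2(X)$ is finite dimensional in Roitman's sense, and then
that this forces it to vanish. For the orders $3$, $5$, and $7$, the lattices computed in \cite{GS} and a theorem of Kneser
allow one to match $f^*$ in cohomology with a product of spherical twists, see \cite{HuyMSRI,HuyOrd}.
One then needs the theorem of \cite{Huy} that the action of an autoequivalence on the Chow group is determined by
its action on cohomology. The orders $4$, $6$, and $8$ are reduced to these cases.
The second approach has been carried much further by Li, Yu, and Zhang \cite{LYZ}, who treat all symplectic autoequivalences
in Picard number at least three, and by Chen and Li \cite{CL}, who settle the remaining automorphisms.
Both papers contain Theorem \ref{thm:main}. They still depend on \cite{Huy} and use, in addition,
strong approximation and the congruence subgroup problem.

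None of this is needed below. We compose $f^*$ with the tensor product by a suitable line bundle and obtain
a functor $\Phi$ that cyclically permutes $n={\rm ord}(f)$ line bundles $L_i$. Their direct sum has an isotropic
Mukai vector, and it deforms to stable bundles that are still fixed by $\Phi$. This gives a curve of fixed points in a two-dimensional moduli space.
As $\Phi$ is symplectic, it must fix the general point of this space, and the classes of these sheaves account for all
zero-cycles of degree zero on $X$.
Apart from textbook facts on vector bundles and elliptic surfaces, we quote Nikulin's theorem on the action of $f$ on $H^2(X,\ZZ)$, which also underlies \cite{HuyOrd},
the theory of two-dimensional moduli spaces of Mukai and C\u{a}ld\u{a}raru, and Roitman's theorem on torsion.

Several of the ideas have precedents. Elliptic K3 surfaces with torsion sections serve as models for $f$ in \cite{vGS,GS,GS2}.
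Huybrechts and Kemeny \cite{HK} deform invariant elliptic curves away from such models and thereby prove the theorem for one of the three series of
involutions; here only a few cohomology classes are taken from the model. Collections of sheaves that form an affine Dynkin diagram, as the $L_i$ do,
were studied by Onishi and Yoshioka \cite{OY}. Fixed loci in moduli spaces are described by equivariant objects in \cite{BO},
and autoequivalences fixing an isotropic vector appear in \cite[Sec.\ 3]{LYZ}.
Testing stability on exterior powers goes back to Hoppe \cite{Hop}.

\section{Proof}

Let $n\geq2$ be the order of $f$ and let $G=\langle f\rangle$. The theorem only depends on $G$, so we are free to change
the generator. We fix a $G$-invariant ample class $H$. The indices $i,j$ run through $\ZZ/n\ZZ$.

\subsection{} Nikulin \cite[Thms.\ 4.5, 4.7]{Nik} proved that $n\leq 8$ and that the action of $G$ on cohomology is unique:
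if $\tau$ is a symplectic automorphism of order $n$ of any K3 surface $S$, then some isometry $H^2(S,\ZZ)\cong H^2(X,\ZZ)$
identifies $\langle\tau^*\rangle$ with $\langle f^*\rangle$.

\begin{lemma}\label{lem:cycle}
For a suitable generator $f$ of $G$, there are classes $e_i\in H^2(X,\ZZ)$ such that $f^*e_i=e_{i+1}$, the sum $\sum e_i$ is primitive, and
\begin{equation}\label{eq:form}
\Big(\sum x_ie_i\Big)^2=-\sum (x_i-x_{i+1})^2\quad\text{for all }x_i\in\ZZ.
\end{equation}
\end{lemma}

\begin{proof}
Formula (\ref{eq:form}) says that the $e_i$ intersect like the components of a fibre of type ${\rm I}_n$. By Nikulin's theorem,
one example for each $n\leq8$ suffices.

Write $N=kn$ with $N\in\{5,6,7,8\}$ and consider the elliptic modular surface over $X_1(N)\cong\PP^1$, see \cite{Shi,DR}.
It has a section $\sigma$ of order $N$. At the cusp given by the Tate curve $\CC^*/q^{N\ZZ}$ with its point $q$, the fibre is of type ${\rm I}_N$, and
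translation by $\sigma$ rotates its components $C_0,\ldots,C_{N-1}$ by one step. For $N=7,8$ the Euler number is $24$, and the surface is a K3 surface $S$.
For $N=5,6$ it is $12$, and we obtain a K3 surface $S$ as the double cover branched along two smooth fibres.
Translation by $k\sigma$ is a symplectic automorphism $\tau$ of $S$ of order $n$. The $n$ translates of the chain $C_0+\cdots+C_{k-1}$ under $\tau$
have square $-2$ and form a cycle, so their classes satisfy (\ref{eq:form}). They add up to the class of a fibre, which is primitive because it has degree one on the zero section.
\end{proof}

\subsection{} The $e_i$ need not be algebraic. However, as $f$ is symplectic, their differences are orthogonal to $H^{2,0}(X)$.
So we can define line bundles $L_i$ by $c_1(L_i)=e_i-e_0$. They have degree zero with respect to $H$. Put
$$\Phi(E):=f^*E\otimes L_1\quad\text{and}\quad E_0:=\bigoplus L_i.$$
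Then $\Phi(L_i)\cong L_{i+1}$, and $\Phi^n(E)\cong E\otimes\Phi^n(\ko_X)\cong E$ for every sheaf $E$.
For $I\subset \ZZ/n\ZZ$ we write $L_I:=\bigotimes_{i\in I}L_i$. Lemma \ref{lem:cycle} has the following consequences.

\smallskip

i) \emph{If $|I|=|J|$ and $L_I\cong L_J$, then $I=J$.} Indeed, in this case $\sum_I e_i-\sum_Je_j=0$. By (\ref{eq:form}), the coefficients
of this relation are all equal, and their sum is zero.

ii) \emph{$\Ext^1(L_0,L_1)\ne0$.} This holds because $\chi(L_0,L_1)=2+\frac12(e_1-e_0)^2$ is $-2$ for $n=2$ and $-1$ otherwise.

iii) \emph{The Mukai vector $v:=v(E_0)$ is isotropic.} Indeed,
$$\langle v(L_i),v(L_j)\rangle=-2-\tfrac12(e_i-e_j)^2=(e_i.e_j),$$
and hence $v^2=(\sum e_i)^2=0$.

iv) \emph{No prime factor of $n=\rk(E_0)$ divides $c_1(E_0)=\sum e_i-ne_0$.} This follows from the primitivity of $\sum e_i$. In particular, $v$ is primitive.

\subsection{} Choose isomorphisms $\Phi(L_i)\cong L_{i+1}$ and let $\varphi:\Phi(E_0)\to E_0$ be their sum. The rule
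$$g(a):=\varphi\circ\Phi(a)\circ\varphi^{-1}$$
lifts $f^*$ to the bundle of algebras $\kend(E_0)$. Let us check that $g^n=\id$. In any case, $g^n$ is conjugation by a diagonal automorphism of $E_0$, whose entries are constants.
The holomorphic Lefschetz number of $f$ is $2$, so $f$ has a fixed point. On the fibre at this point, $g$ is conjugation by a matrix that permutes the
$n$ coordinate axes cyclically. The $n$-th power of such a matrix is a scalar, and so the constants are all equal.

Thus, $G$ acts on $\kend(E_0)$ and on its trace free part $\kend_0(E_0)$. By i), the space $H^0(X,\kend(E_0))$ is spanned by the projections onto the $L_i$,
and $g$ permutes them cyclically. Hence, $H^0(X,\kend_0(E_0))^G=0$. Since $f$ is symplectic, Serre duality is $G$-equivariant and yields
\begin{equation}\label{eq:H2}
H^2(X,\kend_0(E_0))^G=0.
\end{equation}
Using ii), pick $0\ne\varepsilon_0\in\Ext^1(L_0,L_1)$ and set
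$$\varepsilon_i:=g^i(\varepsilon_0)\in\Ext^1(L_i,L_{i+1}),\qquad \varepsilon:=\sum\varepsilon_i\in H^1(X,\kend_0(E_0))^G.$$

\begin{proposition}\label{prop:def}
There is a holomorphic family $\ke=(E_t)_{t\in\Delta}$ of vector bundles on $X$ over a disk $\Delta$, which deforms $E_0$ with
Kodaira--Spencer class $\varepsilon$ and satisfies $\Phi(E_t)\cong E_t$ for all $t$.
\end{proposition}

\begin{proof}
We apply Kuranishi's construction, cf.\ \cite[Ch.\ VII]{Kob}, to the spaces $A^q$ of $G$-invariant $(0,q)$-forms with values in $\kend_0(E_0)$.
Choose invariant hermitian metrics and let $P:A^2\to A^1$ be the Green operator followed by $\dbar^*$. On a surface every $(0,2)$-form is $\dbar$-closed,
so (\ref{eq:H2}) gives $\dbar\circ P=\id$ on $A^2$. Let $a_1\in A^1$ be the harmonic representative of $\varepsilon$ and define
$$a_k:=-P(a_1\wedge a_{k-1}+\cdots+a_{k-1}\wedge a_1)\in A^1\quad\text{for }k\geq2.$$
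(The form in brackets is invariant, and it is trace free because it is a linear combination of graded commutators.)
By the standard elliptic estimates, $a(t):=\sum a_kt^k$ converges for small $|t|$ to a smooth family of forms, holomorphic in $t$.
By construction, $\dbar a(t)+a(t)\wedge a(t)=0$. So $\dbar+a(t)$ defines a family of holomorphic structures $E_t$ on the smooth bundle underlying $E_0$.
The invariance of $a(t)$ says precisely that $\varphi:\Phi(E_t)\to E_t$ is holomorphic.
\end{proof}

By GAGA, each $E_t$ is algebraic. The next result holds because $\varepsilon$ links every $L_i$ to its successor, so that no partial sum
of the $L_i$ survives the deformation.

\begin{proposition}\label{prop:stable}
For all but countably many $t\in\Delta$, the bundle $E_t$ is $\mu_H$-stable.
\end{proposition}

\begin{proof}
The degree of $E_t$ is zero. If $E_t$ is not $\mu_H$-stable, then the determinant of a destabilizing subsheaf is a line bundle $D$ with $(D.H)\geq0$ and
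$H^0(X,\bigwedge^rE_t\otimes D^\vee)\ne0$ for some $0<r<n$. As $\Pic(X)$ is countable, it is enough to show that any given pair $(r,D)$
occurs for only countably many $t$.

Suppose this fails for $(r,D)$. By Grauert's theorems, the direct image of $\bigwedge^r\ke\otimes D^\vee$ on $\Delta$ then has positive rank.
So this bundle has a non-zero section $s$ in a neighbourhood of $X\times\{0\}$. After dividing by a power of $t$, we have $s=s_0+ts_1+\cdots$ with $s_0\ne0$.
The equation $(\dbar+a(t))s=0$ gives $\dbar s_0=0$ and $\dbar s_1+a_1\cdot s_0=0$, where $a_1$ acts on $\bigwedge^rE_0$ as a derivation. Thus, $s_0$ is a non-zero homomorphism
$$s_0:D\to{\textstyle\bigwedge^r}E_0=\bigoplus_{|I|=r}L_I\quad\text{with}\quad \varepsilon\cdot s_0=0\ \text{ in }\bigoplus_{|J|=r}\Ext^1(D,L_J).$$
Since $(D.H)\geq0=(L_I.H)$, every non-zero component of $s_0$ is an isomorphism. By i) there is only one, say $D\cong L_I$.
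As $0<r<n$, we can choose $i\in I$ with $i+1\notin I$. For $J:=(I\setminus\{i\})\cup\{i+1\}$, the component of $\varepsilon\cdot s_0$ in
$\Ext^1(D,L_J)\cong\Ext^1(L_i,L_{i+1})$ is $\pm\varepsilon_i\ne0$. This is a contradiction.
\end{proof}

\subsection{} Recall from \cite[Sec.\ 4.C]{HL} that $v$ determines a locally finite set of walls in the ample cone with the following property.
If $F$ is $\mu$-semistable with Mukai vector $v$ for some polarization, and $F'\subset F$ has the same slope and rank $0<r<n$, then
$\xi:=nc_1(F')-rc_1(F)$ is zero or $\xi^\perp$ is a wall through that polarization. In our case, $\xi=0$ is excluded by iv).
Choose a polarization $H'$ in a chamber whose closure contains $H$. Then all $H'$-semistable sheaves with Mukai vector $v$ are stable. Moreover,
every $\mu_H$-stable sheaf with Mukai vector $v$ is $\mu_{H'}$-stable, because the segment $(H,H']$ meets no wall.

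So the moduli space $M$ of $H'$-stable sheaves with Mukai vector $v$ is projective. It contains the $\mu_H$-stable sheaves as an open subset $U$, which is
non-empty by Proposition \ref{prop:stable}. By iii) and iv), the following result applies, see \cite[Thm.\ 1.4]{Muk87} and \cite[Thm.\ 1.2]{Cal}.

\begin{theorem}[Mukai, C\u{a}ld\u{a}raru]\label{thm:Mukai}
Let $M$ be the moduli space of stable sheaves on a polarized K3 surface $X$ with a given primitive isotropic Mukai vector. If $M$ is non-empty and compact,
then it is a K3 surface, and for some $\alpha\in\Br(M)$ there is an equivalence $\Psi:\Db(M,\alpha)\to\Db(X)$ that
sends each skyscraper sheaf $k(m)$ to the sheaf $F_m$ parametrized by $m$.
\end{theorem}

\begin{corollary}\label{cor:fixed}
For all $m\in U$ one has $\Phi(F_m)\cong F_m$.
\end{corollary}

\begin{proof}
The functor $\Phi$ preserves $v$ and $\mu_H$-stability. So it acts on $U$ as an automorphism, and $\Phi^n=\id$. This automorphism preserves Mukai's symplectic form \cite{Muk84},
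$$\Ext^1(F,F)\times\Ext^1(F,F)\to H^2(X,\ko_X),\quad (a,b)\mapsto{\rm tr}(a\circ b),$$
because $f^*=\id$ on $H^2(X,\ko_X)$.

By Propositions \ref{prop:def} and \ref{prop:stable}, the bundle $E_t$ is a fixed point in $U$ for uncountably many $t$. A given $F_m$, $m\in U$, is isomorphic to $E_t$ for at most countably many $t$.
Otherwise, semicontinuity would give $\Hom(F_m,E_0)\ne0$, whereas a $\mu_H$-stable sheaf of degree zero and rank $n>1$ admits no non-zero map to any $L_i$.
Hence, the fixed locus is infinite and contains a curve. At a point of this curve, the differential of $\Phi$ is an element of finite order in ${\rm SL}_2(\CC)$ with eigenvalue $1$,
and so it is the identity. An automorphism of finite order can be linearized at a fixed point, and $U$ is connected. Therefore, $\Phi=\id$ on $U$.
\end{proof}

\subsection{} We can now prove Theorem \ref{thm:main}. Let $K(-)$ denote the Grothendieck group with rational coefficients. For $X$ and $M$, the Chern character identifies it with the rational Chow ring.
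Choose a locally free $\alpha$-twisted sheaf $W\ne0$ on $M$. The class $w:=[W\otimes W^\vee]$ has non-zero rank and is therefore a unit in $K(M)$.
It follows that $y\mapsto y\otimes W$ maps $K(M)$ onto $K(M,\alpha)$. By Theorem \ref{thm:Mukai}, the map
$$\psi:K(M)\to K(X),\quad y\mapsto\Psi(y\otimes W)$$
is surjective as well, and it satisfies $\chi(\psi(y'),\psi(y))=\chi(w\cdot y',y)$.

For $x,x'\in X$, consider $z:=[k(x)]-[k(x')]\in K(X)$ and write $z=\psi(y)$. Since $\chi(-,z)=0$ and $w$ is a unit, also $\chi(-,y)=0$.
By Riemann--Roch, $\ch(y)$ is numerically trivial. As $M$ is a K3 surface, its components in $\CH^0(M)_\QQ$ and $\CH^1(M)_\QQ$ vanish. So it is a zero-cycle, which can be moved into $U$.
Hence, $z$ is a rational linear combination of classes $\psi([k(m)])=\rk(W)\,[F_m]$ with $m\in U$, and Corollary \ref{cor:fixed} shows $\Phi(z)=z$.
Since $\Phi(k(x))\cong f^*k(x)$, this means
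$$f^*[x]-[x]=f^*[x']-[x']\quad\text{in }\CH^2(X)_\QQ.$$
Summing over $x'=x,f(x),\ldots,f^{n-1}(x)$ turns the right hand side into zero, so $f^*[x]-[x]$ is a torsion class in $\CH^2(X)$.
By Roitman's theorem \cite{Roi}, the group $\CH^2(X)$ is torsion free. Thus, $f^*[x]=[x]$ for all $x\in X$.\qed

\begin{remark}
For an involution, the construction starts from a line bundle $L=L_1$ with $f^*L\cong L^\vee$ and $(L.L)=-8$. The bundles $E_t$ are deformations of $\ko_X\oplus L$
with $f^*E_t\cong E_t^\vee$. Corollary \ref{cor:fixed} then says that every $\mu_H$-stable bundle $E$ of rank two with $\det E\cong L$ and $\deg c_2(E)=0$ satisfies $f^*E\cong E^\vee$.
\end{remark}

\end{document}
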